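\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{claim}{Claim}

\def\R{\mathbb{R}} \def\Z{\mathbb{Z}}
\def\a{\alpha} \def\g{\gamma} \def\w{\omega}
\def\DD{\mathcal{D}} \def\EE{\mathcal{E}}
\def\wt{\widetilde}

\begin{document}
\title[Invariant symplectic forms by averaging]{An averaging construction of symplectic forms on $4$--manifolds with a free circle action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a principal circle bundle over a closed $3$--manifold. Friedl and Vidussi showed that a class in $H^2(M;\R)$ of positive square contains an invariant symplectic form, provided that its fiber integral contains a nowhere vanishing closed $1$--form. We give a short proof of this theorem. It consists of averaging along a transverse flow, for a time equal to a period of the $1$--form.
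\end{abstract}

\maketitle

\section{Introduction and main results}

Suppose that the circle acts freely on a closed $4$--manifold $M$. Then $M$ is the total space of a principal bundle $p:M\to N$ over a $3$--manifold, and integrating over the orbits gives a homomorphism $p_*:H^2(M;\R)\to H^1(N;\R)$. A $1$--form is called \emph{non--degenerate} if it has no zeros. In Section \ref{sec:const} we give a new proof of the following theorem of Friedl and Vidussi \cite[Theorem~1.1]{FV12}.

\begin{theorem}\label{thm:const}
Let $p:M\to N$ be the orbit map of a free circle action on a closed, oriented $4$--manifold. If a class $\psi\in H^2(M;\R)$ satisfies $\psi^2>0$, and if $p_*(\psi)$ is the class of a non--degenerate closed $1$--form $\a$, then $\psi$ is the class of an $S^1$--invariant symplectic form.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Symplectic forms on $S^1\times N$, for $N$ fibered, go back to Thurston \cite{Th76}. For general circle bundles, Bouyakoub \cite{Bou88} realized the class $p_*(\psi)$ without prescribing $\psi$ itself, and Fern\'andez, Gray and Morgan \cite{FGM91} realized $\psi$ when $p_*(\psi)$ is rational. Bowden \cite{Bow14} extended the theorem to fixed point free actions by making the construction of \cite{FV12} equivariant.

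\item The proof in \cite{FV12} first represents integral classes by embedded curves which are tangent or transverse to $\ker\a$. Adapted tubular neighborhoods of the tangent curves give a connection whose curvature is divisible by $\a$, and those of the transverse curves give closed $2$--forms which are positive on $\ker\a$. A further argument passes from integral to real classes. None of these steps occurs below. We use an arbitrary connection, we construct no curves, and we make no distinction between rational and irrational classes. The main input is the basic fact that, on a connected oriented manifold, a compactly supported top degree form of integral zero has a compactly supported primitive \cite[\S 5]{BT82}.

\item Several ingredients are borrowed. The reduction to an inequality on $N$ is standard, and its linearity was used by Hajduk and Walczak \cite[Section~2]{HW06}. The transverse flow and the resulting product structure on the universal cover go back to Reeb \cite{Re52}; the same flow is used in \cite{FV12} to straighten curves. Lemma \ref{lem:period} is modeled on Haefliger's integration along the leaves of a foliation \cite{Ha80}. We prove it directly, patching fiberwise primitives as in \cite{Th76}. What seems to be new is that one average over a period then solves the inequality in the prescribed class.
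\end{enumerate}
\end{remark}

Theorem \ref{thm:const} is the existence half of the following description, due to Friedl and Vidussi \cite{FV11,FV12}, of the symplectic cone of a product. We recall in Section \ref{sec:cone} how it is deduced. The other half rests on the fibering theorem of \cite{FV11}, to which we add nothing.

\begin{theorem}\label{thm:cone}
For a closed, oriented $3$--manifold $N$ and a class $\psi\in H^2(S^1\times N;\R)$, each of the following statements implies the other two:
\begin{enumerate}
\item $\psi$ contains a symplectic form,
\item $\psi$ contains an $S^1$--invariant symplectic form,
\item $\psi^2>0$, and $p_*(\psi)$ belongs to a fibered cone of the Thurston norm.
\end{enumerate}
\end{theorem}

\noindent\textbf{Convention.} Manifolds are connected and have no boundary, and all forms and maps are smooth. Symplectic forms are required to induce the given orientation. We identify $S^1$ with $\R/\Z$.

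\section{Construction of symplectic forms}\label{sec:const}

\subsection{Outline of the proof of Theorem \ref{thm:const}}

The argument given here is complete except for Lemma \ref{lem:period}, whose proof occupies Sections \ref{sec:cover} and \ref{sec:period}.

Let $\eta$ be any connection form, that is, an invariant $1$--form on $M$ which takes the value $1$ on the generator of the action. Then $d\eta=p^*\g$ for a closed $2$--form $\g$ on $N$. We choose the sign of $p_*$ so that $p_*(\eta\wedge p^*\xi)=\xi$; the hypothesis of the theorem does not depend on this choice. We orient $N$ so that a $3$--form $\nu$ is positive exactly when $\eta\wedge p^*\nu$ is positive.

Averaging over $S^1$ gives an invariant representative of $\psi$. Like any invariant $2$--form, it can be written as $\eta\wedge p^*\a'+p^*\Omega'$. Since $[\a']=p_*(\psi)=[\a]$, we have $\a=\a'+df$ for some function $f$. Subtracting $d\big((f\circ p)\,\eta\big)$ and putting $\Omega=\Omega'-f\g$, we obtain the invariant representative
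\[ \w_0=\eta\wedge p^*\a+p^*\Omega \]
of $\psi$. The equation $d\w_0=0$ says that
\begin{equation}\label{equ:closed}
d\Omega=-\a\wedge\g.
\end{equation}

Let $\DD$ be the space of closed $2$--forms $\delta$ on $N$ for which $p^*\delta$ is exact. It contains $\g$ and all exact forms. For $\delta\in\DD$ the form $\w_0+p^*\delta$ is again an invariant representative of $\psi$. As $4$--forms on $N$ vanish, its square is
\begin{equation}\label{equ:square}
(\w_0+p^*\delta)^2=2\,\eta\wedge p^*(\mu+\a\wedge\delta),\qquad\text{where }\mu=\a\wedge\Omega.
\end{equation}
In particular $\int_N\mu=\frac12\int_M\w_0^2>0$. Our task is to find $\delta\in\DD$ such that $\mu+\a\wedge\delta$ is positive everywhere.

Let $\EE$ be the vector space of those smooth $3$--forms on $N$ which are uniform limits of forms $\a\wedge\delta$ with $\delta\in\DD$. We write $\tau\sim\tau'$ if $\tau-\tau'\in\EE$. Choose a vector field $v$ on $N$ with $\a(v)=1$, and let $F_t$ be its flow. By Cartan's formula $L_v\a=0$, so $F_t^*\a=\a$. We will use two properties of $\EE$.
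\begin{enumerate}
\item[(a)] $F_t^*$ preserves $\EE$. Indeed, it fixes $\a$, and it preserves $\DD$ because it acts trivially on cohomology.
\item[(b)] The integral over a compact interval of a smooth family of elements of $\EE$ lies in $\EE$, since it is a uniform limit of Riemann sums.
\end{enumerate}

\begin{lemma}\label{lem:period}
There exists $\ell>0$ such that $F_\ell^*\tau\sim\tau$ for every $3$--form $\tau$ on $N$.
\end{lemma}

Since $\int_N\mu>0$, we can pick an everywhere positive $3$--form $\nu$ with $\int_N\nu=\int_N\mu$.

\begin{claim}
We have
\[ \mu\ \sim\ \frac1\ell\int_0^\ell F_t^*\nu\,dt. \]
\end{claim}

For any $2$--form $\sigma$ on $N$, Cartan's formula gives
\[ L_v(\a\wedge\sigma)=d(\sigma-\a\wedge i_v\sigma)=d\sigma+\a\wedge d(i_v\sigma)\ \sim\ d\sigma. \]
We apply $F_t^*$ and integrate. By (a) and (b) we get, for all $s\geq 0$,
\begin{equation}\label{equ:flow}
F_s^*(\a\wedge\sigma)-\a\wedge\sigma\ \sim\ \int_0^sF_t^*(d\sigma)\,dt.
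\end{equation}
We use this relation twice. First take $\sigma=\Omega$. By (\ref{equ:closed}) we have $d\Omega\in\EE$, so the right hand side lies in $\EE$. Hence $F_s^*\mu\sim\mu$ for all $s\geq 0$. Next take $s=\ell$, and let $\sigma$ be a primitive of $\mu-\nu$, which exists because $\int_N(\mu-\nu)=0$. This time the left hand side lies in $\EE$, by Lemma \ref{lem:period}. Hence $\int_0^\ell F_t^*(\mu-\nu)\,dt\sim0$. Together these two facts give
\[ \ell\mu\ \sim\ \int_0^\ell F_t^*\mu\,dt\ \sim\ \int_0^\ell F_t^*\nu\,dt, \]
which proves the claim.

Each $F_t$ preserves the orientation, so the average in the claim is positive everywhere. The claim says that this positive form is a uniform limit of forms $\mu+\a\wedge\delta$ with $\delta\in\DD$. As $N$ is compact, one of these is itself positive everywhere. By (\ref{equ:square}) the corresponding form $\w_0+p^*\delta$ is an invariant symplectic form in the class $\psi$. This proves Theorem \ref{thm:const}.

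\subsection{Non--degenerate closed $1$--forms and the universal cover}\label{sec:cover}

Let $\pi:\wt N\to N$ be the universal cover, and write $\pi^*\a=dz$ for a function $z:\wt N\to\R$. The lifted flow $\wt F_t$ satisfies $z\circ\wt F_t=z+t$. If we put $\Sigma=z^{-1}(0)$, then $(x,t)\mapsto\wt F_t(x)$ is therefore a diffeomorphism from $\Sigma\times\R$ to $\wt N$. We use it to identify the two spaces, so that $z$ becomes the second coordinate. The surface $\Sigma$ is connected and orientable, because $\wt N$ is.

Every deck transformation preserves $dz$, and so changes $z$ by a constant; these constants are the periods of $\a$. They are not all zero. Otherwise $z$ would descend to $N$, and $\a$ would vanish at its maximum. We can thus fix a deck transformation $g$ with $z\circ g=z+\ell$ and $\ell>0$. Since $g$ commutes with the flow and preserves the orientation, we have
\begin{equation}\label{equ:deck}
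g(x,z)=(h(x),z+\ell),\qquad\text{while}\qquad \wt F_\ell(x,z)=(x,z+\ell),
\end{equation}
where $h$ is an orientation preserving diffeomorphism of $\Sigma$.

For a compactly supported form $\xi$ on $\wt N$, let $\pi_*\xi$ be the form on $N$ obtained by summing $\xi$ over the sheets of the cover. The map $\pi_*$ commutes with $d$, and
\[ \pi_*(dz\wedge\xi)=\a\wedge\pi_*\xi,\qquad \pi_*(\wt F_t^*\xi)=F_t^*(\pi_*\xi),\qquad \pi_*(g^*\xi)=\pi_*\xi. \]
It is also surjective: split a form on $N$ into finitely many pieces supported in evenly covered open sets, and lift each piece to one sheet.

\subsection{Proof of Lemma \ref{lem:period}}\label{sec:period}

Let $g$ and $\ell$ be as above, and let $\tau$ be a $3$--form on $N$. Write $\tau=\pi_*\wt\tau$, where $\wt\tau=dz\wedge\theta_z$ has compact support and $\theta_z$ is a smooth family of $2$--forms on $\Sigma$. By (\ref{equ:deck}),
\[ F_\ell^*\tau-\tau=\pi_*\big(\wt F_\ell^*\wt\tau-g^*\wt\tau\big)=\pi_*(dz\wedge\kappa_z),\qquad\text{where }\kappa_z=\theta_{z+\ell}-h^*\theta_{z+\ell}. \]
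Each $\kappa_z$ has compact support, and $\int_\Sigma\kappa_z=0$ because $h$ preserves the orientation. Since $\Sigma$ is connected, $\kappa_z=d\lambda_z$ for some compactly supported $1$--form $\lambda_z$ on $\Sigma$. No regularity of $\lambda_z$ in $z$ is needed. For large $|z|$ we have $\kappa_z=0$, and there we take $\lambda_z=0$.

Given $n\geq1$, let $(\chi_j)_{j\in\Z}$ be a partition of unity on $\R$ subordinate to the intervals $\big(\frac{j-1}n,\frac{j+1}n\big)$. The finite sum $\beta_n=\sum_j\chi_j(z)\,\lambda_{j/n}$ is a compactly supported $1$--form on $\Sigma\times\R$. Since $dz\wedge d\chi_j=0$, it satisfies
\[ dz\wedge d\beta_n=dz\wedge\sum_j\chi_j(z)\,\kappa_{j/n}. \]
These $3$--forms are supported in a compact set which does not depend on $n$. By uniform continuity of the family $\kappa_z$, they converge uniformly to $dz\wedge\kappa_z$ as $n\to\infty$. A compact set meets the fibers of $\pi$ in a bounded number of points, so it follows that
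\[ \a\wedge d(\pi_*\beta_n)=\pi_*(dz\wedge d\beta_n)\ \longrightarrow\ F_\ell^*\tau-\tau \]
uniformly on $N$. Exact forms belong to $\DD$, and hence $F_\ell^*\tau-\tau\in\EE$. \qed

\section{Proof of Theorem \ref{thm:cone}}\label{sec:cone}

We follow \cite[Section~3]{FV12}. Call a class in $H^1(N;\R)$ \emph{fibered} if it contains a non--degenerate closed $1$--form. We quote two results, neither of which was used in Section \ref{sec:const}.
\begin{enumerate}
\item[(A)] The Thurston norm is the maximum of finitely many integral linear forms on $H^1(N;\R)$. The set of fibered classes is the union of the open cones on certain top dimensional faces of the unit ball, called the \emph{fibered cones} \cite{Th86}. If the norm vanishes identically, this is understood to mean that the set is either empty or the single cone $H^1(N;\R)\setminus\{0\}$.
\item[(B)] If a symplectic form $\w$ on $S^1\times N$ represents an integral class, then $p_*([\w])$ is fibered. See \cite[Theorems~1.2 and~1.4]{FV11}, together with the comment on reducible manifolds which follows the latter.
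\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:cone}]
By (A) and Theorem \ref{thm:const}, statement (3) implies (2), which in turn implies (1).

Assume (1). Then $\psi^2>0$. The class $\phi=p_*(\psi)$ is non--zero, since otherwise $\psi$ would be pulled back from $N$ and would have square zero. Let $C$ be the set of non--zero classes at which the maximum in (A) is attained by exactly the same linear forms as at $\phi$. By (A), either all elements of $C$ are fibered or none is. The set $p_*^{-1}(C)$ is open in a rational linear subspace of $H^2(S^1\times N;\R)$, so it contains rational classes arbitrarily close to $\psi$. Being symplectic is an open condition on closed $2$--forms, so one of these classes contains a symplectic form. Applying (B) to a positive multiple of this form, we find a fibered class in $C$. Hence $\phi$ is fibered, and (3) holds.
\end{proof}

\end{document}
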